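\documentclass[12pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\ko}{{\mathcal O}}
\newcommand{\kj}{{\mathcal J}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mt}{\operatorname{mt}}
\newcommand{\dv}{\operatorname{div}}

\title{Analytic order of singular and critical points\\ via standard monomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shustin proved that a plane curve singularity, or a critical point of a
function of two variables, with Milnor number $\mu$ is realized up to
analytic equivalence in degree $O(\sqrt\mu)$, and obtained an existence
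theorem for plane curves with prescribed singularities. We give a short
proof of these results, with smaller constants. The main estimate, an
interpolation bound for zero-dimensional schemes, comes from
differentiating a determinant along the shears $x\mapsto x+ty$ and
$y\mapsto y+tx^2$. This bound is sharp. The same argument proves
Shustin's conjecture on critical points in any number of variables.
\end{abstract}

\section*{Introduction}

The ground field is $\C$. Curve germs are reduced and singular, and
critical points are isolated. Statements of \cite{Sh} are numbered as in
its arXiv version.

\medskip
{\bf The problem and the results.} Let $d(C,z)$ be the least degree of a
plane curve with a singular point analytically equivalent to a germ
$(C,z)$. Let $d(f)$ be the least degree of a polynomial right equivalent
to a function germ $f:(\C^2,0)\to(\C,0)$ with a critical point. Finite
determinacy bounds both numbers by $\mu+1$. Shustin \cite{Sh} proved that
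$$d(C,z)\le3\sqrt{\mu}-1,\qquad d(f)<4\sqrt{\mu}-1\ ,$$
and that any collection of analytic types with total Milnor number
$\mu_0\le(d^2-2d+3)/9$ is the collection of singularities of an
irreducible plane curve of degree $d$. For topological types, bounds of
this order had been found by Greuel, Lossen and Shustin \cite{GLS1} and
improved by Lossen \cite{Lo}.

We prove these three statements in the stronger forms
$$d(C,z)\le\sqrt{8\mu+1}-1,\qquad d(f)\le\sqrt{12\mu+1}-1,\qquad
\mu_0\le\frac{d^2-d+2}{8}$$
(Theorem \ref{t2}, section \ref{s3}, and Theorem \ref{t3}, section
\ref{s4}). The finer existence criteria of \cite{Sh} for plane curves,
both analytic and topological, follow as well, together with
T-smoothness (section \ref{s34}). For germs in $n$ variables we obtain
$d(f)\le a_n\sqrt[n]{\mu}$ (Theorem \ref{t4}, section \ref{s5}). This is
Conjecture~1 of \cite{Sh}, proved there for the types $A_k$.

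\medskip
{\bf Idea of the proof.} We keep the framework of \cite{GLS1,Sh}. A
singularity is encoded by a zero-dimensional scheme $Z$ of degree
$O(\mu)$, and one needs an isomorphic copy of $Z$ that imposes
independent conditions on polynomials of degree $O(\sqrt{\deg Z})$. This
is the hard step of \cite{Sh}. There the degree of a curve through a
generic copy of $Z$ is bounded from below by means of Puiseux expansions
and intersection estimates for moving curves. The Castelnuovo function,
Davis' lemma and an induction then give the result. The survey
\cite[section 3]{GS} rests on the same estimate, and we know of no other
proof of it.

We use none of these tools. Among the images of $Z$ under polynomial
automorphisms of the plane, we take one whose standard monomials have the
least product. Differentiating a determinant shows that a standard
monomial stays standard when a factor $y$ is replaced by $x$, or a factor
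$x^2$ by $y$. So one standard monomial of degree $e$ forces all $x^iy^j$
with $i+2j\le e$ to be standard, and $\deg Z\ge\lfloor(e+2)^2/4\rfloor$.
A second induction in \cite{Sh}, which treats nodes and cusps by the
Horace method, is replaced by five explicit polynomials (Lemma
\ref{l8}).

The determinant argument is modelled on the proof that generic initial
ideals are Borel-fixed (Galligo \cite{Ga}, Bayer and Stillman \cite{BS};
see \cite[section 15.9]{Ei}). What we add is a quadratic coordinate change
next to the linear ones. Substitutions $y\mapsto y+\varepsilon x^m$ already
occur in \cite{Sh}, where they serve to move curves. Specializing to
monomial staircases \cite{Hi,Ro} and differentiating interpolation
determinants \cite{Lor} are also familiar devices. The local facts in
section \ref{s1} are essentially known \cite{GLS1,GLS2,Sh,To}, and we
include their proofs. We use freely Bertini's theorems and the basic
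theory of plane curve germs as in \cite{GLS3}. The other results we quote
are stated where they are needed.

\begin{remark}
Shustin's bound for the interpolation degree is
$\frac4{\sqrt3}\sqrt{\deg Z}-2$. In \cite[Remark 1]{Sh} he asks for the
best coefficient of $\sqrt{\deg Z}$ and observes that it is at least $2$.
By Proposition \ref{p5} it equals $2$.
\end{remark}

\section{Zero-dimensional schemes attached to singular and critical
points}\label{s1}

\subsection{Ideals representing a singularity type}

Let $\ko$ be the ring of holomorphic germs at $0\in\C^2$ and $\mm$ its
maximal ideal. For a curve germ $f=0$ we write $m$, $\mu$, $\delta$ for
its multiplicity, Milnor number and $\delta$-invariant. A {\it type} is an
analytic or a topological equivalence class of curve germs. The
first-order deformations of a germ $g$ that keep its analytic type form
the ideal $I^{ea}(g)=\langle g,g_x,g_y\rangle$. Those that keep its
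topological type form the equisingularity ideal $I^{es}(g)$.

\begin{definition}\label{d1}
An ideal $I\subset\ko$ of finite colength {\it represents} a type $S$ if
there is a nonempty Zariski open set $U\subset I/\mm I$ such that every
$g\in I$ with class in $U$ has type $S$.
\end{definition}

This property is preserved by coordinate changes. For example, the ideals
$$\mm^2,\qquad\langle y^2,x^2y,x^3\rangle,\qquad\mm^3\ ,$$
of colengths $3$, $5$, $6$, represent the node $A_1$, the cusp $A_2$ and
the ordinary triple point $D_4$. If $g$ is as in the definition and
$h\in I$, then $g+th$ has type $S$ for all small $t$. Hence, according as
$S$ is analytic or topological,
\begin{equation}\label{e1}
I\subset I^{ea}(g)\qquad\text{or}\qquad I\subset I^{es}(g)\ .
\end{equation}

\subsection{Topological types of singular points}

Let $\pi:X\to(\C^2,0)$ be the minimal embedded resolution of $f=0$ (for a
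node, one blow-up). Let $m_q$ be the multiplicity of the strict transform
at a centre $q$, so that $\delta=\sum m_q(m_q-1)/2$. Let $E$ be the
exceptional part of the divisor $\dv(f\circ\pi)$. Define a scheme $Z^s$ by
the ideal
$$I^s=\{g\in\ko\ :\ \dv(g\circ\pi)\ge E\}\ .$$

\begin{lemma}\label{l1}
The ideal $I^s$ represents the topological type of $f$, and
$\deg Z^s\le\sum m_q(m_q+1)/2$.
\end{lemma}

\begin{proof}
Go through the centres in order. At each $q$ require the current
transform of $g$ to have multiplicity at least $m_q$, blow up, and
subtract $m_q$ times the new exceptional curve. This imposes at most
$\sum m_q(m_q+1)/2$ linear conditions, and they imply $g\in I^s$.

A germ $g\in I^s$ gives a section of $\ko_X(-E)$, whose restriction to
$E_{\rm red}$ depends only on $g$ modulo $\mm I^s$. Define $U$ by the
condition that this restriction has only simple zeros, none at a crossing
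point of $E_{\rm red}$. The condition is open and holds for $f$. When it
holds, the strict transform of $g=0$ consists of disjoint smooth branches
transverse to $E_{\rm red}$, and $-E\cdot E_j$ of them meet the component
$E_j$. So $g$ and $f$ have the same embedded resolution graph, and hence
the same topological type.
\end{proof}

By Nakayama's lemma the germs with class in $U$ generate $I^s$. Thus $I^s$
is generated by the germs with multiplicities $m_q$ at all centres, and
$Z^s$ is the scheme so denoted in \cite{Sh}.

\subsection{Analytic types of singular points}

For a simple germ ($A_k$, $D_k$, $E_6$, $E_7$, $E_8$) the analytic and
topological types coincide, and we put $I^a=I^s$. For any other germ $f$
we put, as in \cite{GLS2,Sh},
$$T=\langle f,f_x,f_y\rangle,\qquad I^a=\{g\in\ko\ :\ g,g_x,g_y\in T\}\ .$$
This is an ideal containing $f$ and $T^2$. In both cases $Z^a$ denotes the
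scheme defined by $I^a$. We use the Mather--Yau theorem \cite{MY}: two
isolated hypersurface singularities with isomorphic Tjurina algebras
$\ko/T$ are analytically equivalent.

\begin{lemma}\label{l2}
The ideal $I^a$ represents the analytic type of $f$.
\end{lemma}

\begin{proof}
By Lemma \ref{l1} we may assume that $f$ is not simple. We first show that
$I^a\subset\langle f\rangle+\mm T$. Write $g\in I^a$ as $af+\xi f$ with
$\xi=b\partial_x+c\partial_y$. Then $\xi f\in I^a$, so
$\xi f_x=(\xi f)_x-b_xf_x-c_xf_y\in T$, and likewise $\xi f_y\in T$. Thus
$\xi T\subset T$. For large $K$ we have $x^K\in T$, so
$\xi^K(x^K)\in T\subset\mm$. The value of this germ at $0$ is
$K!\,b(0)^K$. Hence $b\in\mm$, and likewise $c\in\mm$.

It follows that every $h\in\mm I^a$ satisfies $h\in\mm T$ and
$h_x,h_y\in\langle f\rangle+\mm T$. So the two conditions
$$g\ \text{ spans }\ (\langle f\rangle+\mm T)/\mm T,\qquad
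g_x,g_y\ \text{ span }\ T/(\langle f\rangle+\mm T)$$
on $g\in I^a$ depend only on $g$ modulo $\mm I^a$. They are open and hold
for $f$. By Nakayama's lemma they imply $\langle g,g_x,g_y\rangle=T$, and
the Mather--Yau theorem applies.
\end{proof}

\subsection{Critical points}

The next lemma goes back to Tougeron \cite{To}. Here $\ko$ and $\mm$ refer
to $(\C^n,0)$.

\begin{lemma}\label{l3}
Let $f\in\mm^2$ have Jacobian ideal $J$ of colength $\mu<\infty$. Then
$\dim\ko/J^2\le(n+1)\mu$, and $f+h$ is right equivalent to $f$ for every
$h\in\mm J^2$.
\end{lemma}

\begin{proof}
The $\ko/J$-module $J/J^2$ has $n$ generators, which gives the
inequality. The germ $h$ and its partial derivatives lie in $\mm J$. So
$h=v\cdot\nabla f$ and $\nabla h=M\nabla f$, where the vector $v$ and the
matrix $M$ vanish at $0$. For $F_t=f+th$ we get
$\partial F_t/\partial t=v_t\cdot\nabla F_t$, where
$v_t=(1+tM^{\top})^{-1}v$. Since $v_t(0)=0$, the flow $\phi_t$ of $-v_t$
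is defined near $0$ for $0\le t\le1$, and $F_t\circ\phi_t=f$.
\end{proof}

\subsection{Bounds for the degrees}

The following bounds are in \cite[Lemma 7]{Sh}. We follow the outline
given there, but in part (2) duality replaces the double point divisor
theorem.

\begin{lemma}\label{l4}
(1) $\deg Z^s\le3\delta+2$ for the types $A_{2l}$, and
$\deg Z^s\le3\delta$ for all other types.

(2) $\deg Z^a\le2\mu$ for all types except $A_1$ and $A_2$.
\end{lemma}

\begin{proof}
(1) By Lemma \ref{l1}, $\deg Z^s\le3\delta+\sum m_q(2-m_q)$. Only the
centres with $m_q=1$ give positive terms. If $m=2$, there are two such
centres for $A_{2l}$ and none for $A_{2l-1}$. If $m\ge3$, the term of the
origin is at most $-m$. So it suffices to show that each branch $\Gamma$
carries at most $\mt\Gamma$ centres with $m_q=1$.

At the first such centre the strict transform of $\Gamma$ is smooth. It
meets each exceptional curve with multiplicity at most $\mt\Gamma$,
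because the total transform of a general line through $0$ contains that
curve. Each further blow-up lowers these contact orders by one and creates
a curve transverse to the branch. After at most $\mt\Gamma$ blow-ups the
branch meets only the last exceptional curve, and is resolved.

(2) Let $f$ be simple, with $\rho\le3$ branches. Since
$2\delta=\mu+\rho-1$, we have $3\delta\le2\mu$ whenever $\mu\ge3(\rho-1)$,
which fails only for $A_1$ and $D_4$. For $D_4$, Lemma \ref{l1} gives
$\deg Z^s\le6$. For $A_{2l}$ with $l\ge2$ we have $3l+2\le4l$. So the
claim follows from (1).

Let $f$ be non-simple, with the line $x=0$ not tangent to it. Put
$$J=\langle f_x,f_y\rangle,\qquad
H=J+\langle f_{xx},f_{xy},f_{yy}\rangle,\qquad\fa=J:H\ .$$
By the product rule, $I^a\supset\langle f\rangle+\fa f_y$. The polar
formula \cite[Proposition I.3.38]{GLS3} says that
$\dim\ko/\langle f,f_y\rangle=\mu+m-1$. The complete intersection $\ko/J$
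is Gorenstein, so the length of the annihilator of an ideal in it equals
the colength of that ideal \cite[chapter 21]{Ei}. Therefore
$$\deg Z^a\le\dim\ko/\langle f,f_y\rangle+\dim\ko/\fa
=(\mu+m-1)+(\mu-\dim\ko/H)\ .$$
It remains to see that $\dim\ko/H\ge m-1$. For $m\ge4$ this follows from
$H\subset\mm^{m-2}$. Otherwise, as $f$ is not of type $A$ or $D$, its
lowest form is the cube of a linear form $\ell$. Then
$H\subset\langle\ell\rangle+\mm^2$ has colength at least $2$.
\end{proof}

\section{Analytic order of a zero-dimensional scheme}\label{s2}

\subsection{Notation and the main estimate}

Let $R=\C[x_1,\dots,x_n]$, and let $P_e\subset R$ be the space of
polynomials of degree at most $e$. For a zero-dimensional scheme
$Z\subset\C^n$ with ideal $I_Z\subset R$ put
$$\ord_1(Z)=\min\{e\ge0\ :\ P_e\to R/I_Z\ \text{is surjective}\}\ .$$
Surjectivity is equivalent to $H^1(\kj_{Z/\PP^n}(e))=0$. The {\it analytic
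order} $\ord_1^{an}(Z)$ of \cite{Sh} is the minimum of $\ord_1$ over the
schemes obtained from $Z$ by moving its points and changing local
coordinates at them. These include the images of $Z$ under polynomial
automorphisms of $\C^n$.

\begin{proposition}\label{p5}
For every nonempty zero-dimensional scheme $Z\subset\C^2$ there is a
polynomial automorphism $\varphi$ such that $e=\ord_1(\varphi(Z))$
satisfies $(e+1)(e+3)\le4\deg Z$. In particular,
$$\ord_1^{an}(Z)\le\sqrt{4\deg Z+1}-2\ .$$
\end{proposition}

We deduce this from a statement valid in all dimensions.

\begin{lemma}\label{l6}
For every nonempty zero-dimensional scheme $Z\subset\C^n$ there is a
polynomial automorphism $\varphi$ such that $e=\ord_1(\varphi(Z))$
satisfies
$$\#\{a\in{\mathbb Z}_{\ge0}^n\ :\ a_1+2a_2+\dots+2a_n\le e\}\le\deg Z\ .$$
\end{lemma}

\begin{proof}[Proof of Proposition \ref{p5}]
For $n=2$ the left-hand side equals
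$$(e+1)+(e-1)+(e-3)+\dots=\left\lfloor\frac{(e+2)^2}4\right\rfloor\ ,$$
which is at least $(e+1)(e+3)/4$.
\end{proof}

\begin{remark}
The example of \cite[Remark 1]{Sh} shows that this count is sharp for
every $e$. Two fat points of multiplicities $\lfloor(e+1)/2\rfloor$ and
$\lceil(e+1)/2\rceil$ have total degree $\lfloor(e+2)^2/4\rfloor$. In any
position they meet a line in a scheme of degree $e+1$, so $\ord_1\ge e$.
\end{remark}

\subsection{Proof of Lemma \ref{l6}}

Order the monomials by degree and then lexicographically, with
$x_1\prec\dots\prec x_n$. This is a well-ordering compatible with
multiplication. A monomial is {\it standard} for an ideal $I$ if it is not
congruent modulo $I$ to a linear combination of smaller monomials. The
standard monomials form a basis $B(I)$ of $R/I$, and the expansion of a
monomial $u$ in this basis involves only monomials $\preceq u$. Hence
$\ord_1(Z)$ is the largest degree occurring in $B(I_Z)$. Divisors of
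standard monomials are standard.

\medskip
{\bf Step 1.} Put $N=\deg Z$. In the orbit of $I_Z$ under the
$\C$-algebra automorphisms of $R$, choose an ideal $I$ for which the
product $w$ of the standard monomials is least. Put $B=B(I)$. We claim:
\begin{itemize}
\item[$(*)$] If monomials $u_1,\dots,u_N$ form a basis modulo an ideal
$I'$ of the orbit, then $u_1\cdots u_N\succeq w$, and equality implies
$\{u_1,\dots,u_N\}=B(I')$.
\end{itemize}
Indeed, expand the $u_j$ in the basis $B(I')$. A nonzero term of the
determinant of this expansion gives a numbering $b'_1,\dots,b'_N$ of
$B(I')$ with $u_j\succeq b'_j$ for all $j$. So
$\prod u_j\succeq\prod b'_j\succeq w$, and equality forces $u_j=b'_j$ for
all $j$.

\medskip
{\bf Step 2.} Let $q\succ x_i$ be a monomial not involving $x_i$. We claim
that, for every monomial $u$,
\begin{equation}\label{e2}
qu\in B\quad\Longrightarrow\quad x_iu\in B\ .
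\end{equation}
Write $B=\{b_1,\dots,b_N\}$ with $b_1=qu$, and suppose that
$v=x_iu\notin B$. Let $\sigma_t$ be the automorphism that sends $x_i$ to
$x_i+tq$ and fixes the other variables. Since $vb_2\cdots b_N\prec w$, the
monomials $v,b_2,\dots,b_N$ are linearly dependent modulo
$\sigma_t^{-1}(I)$, by $(*)$. In other words,
$$\sigma_tv\wedge\sigma_tb_2\wedge\dots\wedge\sigma_tb_N=0
\quad\text{in}\ \ \Lambda^N(R/I)\quad\text{for all}\ t\in\C\ .$$
Differentiate at $t=0$. With $\xi=q\,\partial/\partial x_i$ we get
$$\xi v\wedge b_2\wedge\dots\wedge b_N+
\sum_{j=2}^Nv\wedge b_2\wedge\dots\wedge\xi b_j\wedge\dots\wedge b_N=0\ .$$
Each $\xi b_j$ is zero or a scalar multiple of the monomial $b_jq/x_i$. In
the latter case the monomials in the $j$-th summand have product $w$ and
include $v\notin B$. So all summands with $j\ge2$ vanish, by $(*)$. But
$\xi v$ is a positive integer multiple of $b_1$, so the first term is
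nonzero. This contradiction proves (\ref{e2}).

\medskip
{\bf Step 3.} Take a monomial of the largest degree $e$ in $B$. By
(\ref{e2}) we can replace its factors $x_2,\dots,x_n$ by $x_1$, one at a
time, so $x_1^e\in B$. Again by (\ref{e2}), we can repeatedly replace a
factor $x_1^2$ by any $x_i$ with $i\ge2$. Passing to divisors, we find
that $B$ contains every $x_1^{a_1}\cdots x_n^{a_n}$ with
$a_1+2a_2+\dots+2a_n\le e$. Since $\#B=\deg Z$, the lemma follows.\qed

\subsection{Generators of the ideal. Adding nodes and cusps}

The first lemma is an elementary case of Castelnuovo--Mumford regularity.

\begin{lemma}\label{l7}
Let $Z\subset\C^n$ satisfy $\ord_1(Z)\le d-1$, and put $V=I_Z\cap P_d$.
Then every form of degree $d$ is the degree $d$ part of an element of $V$,
and $V$ generates $I_Z$. In particular, for every point $z$ the map
$V\to I_Z\ko_z/\mm_zI_Z\ko_z$ is surjective.
\end{lemma}

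\begin{proof}
Every form of degree $d$ is congruent modulo $I_Z$ to an element of
$P_{d-1}$, which gives the first claim. So the degree of any element of
$I_Z\setminus P_d$ can be lowered by subtracting multiples of elements of
$V$.
\end{proof}

\begin{lemma}\label{l8}
Let $Y\subset\C^2$, possibly empty, satisfy $\ord_1(Y)\le d-1$ and
$\deg Y\le d(d-1)/2-2$. Then there are a point $z\notin Y$ and affine
coordinates $x,y$ centred at $z$ such that $\ord_1(Y\cup X)\le d-1$, where
$X$ is defined by $\langle y^2,x^2y,x^3\rangle$. The same then holds for
the subscheme of $X$ defined by $\mm_z^2$.
\end{lemma}

\begin{proof}
Since $\dim P_{d-2}=d(d-1)/2$, there are linearly independent
$g,h\in I_Y\cap P_{d-2}$. Choose $z$ so that $h(z)\ne0$ and the
differential of $g/h$ is nonzero at $z$. After subtracting a scalar
multiple of $h$ from $g$, we can choose the coordinates so that
$g/h\equiv x$ modulo $\mm_z^2$. The polynomials
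$$h,\quad xh,\quad yh,\quad xg,\quad yg$$
lie in $I_Y\cap P_{d-1}$. Modulo $\mm_z^3$ they are the products of the
unit $h$ with $1,x,y,x^2,xy$, so they form a basis of $R/I_X$. Hence
$P_{d-1}$ maps onto $R/I_Y\oplus R/I_X$.
\end{proof}

\section{Orders of a singular point. Curves with prescribed
singularities}\label{s3}

\subsection{Existence theorems}

Suppose each singular point of a plane curve $C$ of degree $d$ is
considered up to analytic or up to topological equivalence. Let $Z(C)$ be
the scheme defined at these points by the corresponding ideals $I^{ea}$ or
$I^{es}$. Our curves will satisfy
\begin{equation}\label{e3}
H^1(\kj_{Z(C)/\PP^2}(d-1))=0\ .
\end{equation}
This gives the same vanishing in degree $d$. The latter implies that the
equisingular stratum in the space of curves of degree $d$ is {\it
T-smooth} at $C$, that is, smooth of the expected dimension \cite{GL}.

As in \cite{Sh}, the {\it analytic order} $e^a$ of a germ is the least
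degree of a curve that satisfies (\ref{e3}) and has exactly one singular
point, of the given analytic type. Thus $d(C,z)\le e^a$. The {\it
topological order} $e^s$ is defined in the same way.

\begin{theorem}\label{t1}
Let types $S_1,\dots,S_r$ be represented by ideals of total colength $N$.
Let $d\ge3$ and $k_1,k_2\ge0$. Assume that
\begin{equation}\label{e4}
4N<(d+1)(d+3)
\end{equation}
and, if $k_1+k_2>0$, that
\begin{equation}\label{e5}
2N+6k_1+10k_2\le d^2-d+2\ .
\end{equation}
Then there is an irreducible plane curve of degree $d$, satisfying
(\ref{e3}), whose singularities are exactly $r$ points of types
$S_1,\dots,S_r$ together with $k_1$ nodes and $k_2$ cusps.
\end{theorem}

In terms of the classical invariants this gives the following.

\begin{theorem}\label{t2}
Consider a nonempty finite collection of curve germs. Let $k_1$, $k_2$,
$k_3$, $k_4$ count its nodes, cusps, ordinary triple points, and germs
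$A_{2l}$ with $l\ge2$, respectively. Let $\sum'$ denote summation over its
members other than $A_1,A_2,D_4$, and let $d$ be a positive integer.

(1) If
$$6k_1+10k_2+24k_3+8k_4+12\sum\nolimits'\delta\le d^2-d+2\ ,$$
then some irreducible plane curve of degree $d$ satisfying (\ref{e3}) has
exactly these singularities up to topological equivalence.

(2) If
$$6k_1+10k_2+24k_3+8\sum\nolimits'\mu\le d^2-d+2\ ,$$
then the same holds up to analytic equivalence. In particular, it holds if
the total Milnor number is at most $(d^2-d+2)/8$.

(3) Every curve germ satisfies
$$e^s\le\sqrt{4\deg Z^s+1}-1,\qquad e^a\le\sqrt{4\deg Z^a+1}-1,\qquad
e^a\le\sqrt{8\mu+1}-1\ .$$
If it is not of type $A_{2l}$, then also $e^s\le\sqrt{12\delta+1}-1$.
\end{theorem}

\subsection{Proof of Theorem \ref{t1}}

Place the given ideals at distinct points of $\C^2$, and move the
resulting scheme by the automorphism of Proposition \ref{p5}. By
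(\ref{e4}) the image has $\ord_1\le d-1$. Now add $k_1$ schemes
representing a node and $k_2$ representing a cusp, one at a time. Lemma
\ref{l8} applies at each step, because by (\ref{e5}) the degree before the
step is at most
$$N+3k_1+5k_2-3\le\frac{d(d-1)}2-2\ .$$
We obtain a scheme $Z$ with $\ord_1(Z)\le d-1$ whose local ideals
represent all the required types.

View $V=I_Z\cap P_d$ as a linear system of curves of degree $d$ in
$\PP^2$, and let $C$ be a general member. By Lemma \ref{l7} the system has
no base points outside $Z$, either at infinity or in $\C^2$. So $C$ is
smooth outside $Z$, by Bertini's theorem. By Lemma \ref{l7} and Definition
\ref{d1}, $C$ has the required type at each point of $Z$. By (\ref{e1}) we
have $Z(C)\subset Z$, which gives (\ref{e3}).

Finally, $\deg Z<d(d+1)/2=\dim P_{d-1}$. This follows from (\ref{e5}) if
$k_1+k_2>0$, and from (\ref{e4}) and $d\ge3$ otherwise. So there is a
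nonzero $h\in I_Z\cap P_{d-1}$, and $V$ contains $h,xh,yh$. The rational
map given by $V$ therefore has a two-dimensional image. As the system has
no fixed component, $C$ is irreducible by Bertini's second theorem.\qed

\subsection{Proof of Theorem \ref{t2}}

For (1) and (2), represent the germs other than nodes and cusps by the
ideals $I^s$ or $I^a$, and let $N$ be their total colength. By Lemma
\ref{l4}, and since $\deg Z^s\le6$ for $D_4$, either hypothesis gives
$$4N+6k_1+10k_2\le d^2-d+2\ .$$
This implies (\ref{e4}) and (\ref{e5}). The left-hand side of either
hypothesis is at least $6$, so $d\ge3$, and Theorem \ref{t1} applies.

For (3), let $N=\deg Z^s$ or $\deg Z^a$. Then
$d=\lfloor\sqrt{4N+1}\rfloor-1$ satisfies (\ref{e4}). An ideal representing
a singular type lies in $\mm^2$. So either $N=3$, the germ is a node, and a
pair of lines is the required curve of degree $d=2$; or $N\ge4$, $d\ge3$,
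and Theorem \ref{t1} applies with $k_1=k_2=0$. This proves the first two
bounds. They give $e^a\le2$ for a node and $e^a\le3$ for a cusp, in
agreement with the third bound. The remaining claims follow from Lemma
\ref{l4}.\qed

\subsection{Comparison with Shustin's criteria}\label{s34}

The criteria of \cite{Sh} involve the number $M_2(Z)$, the sum over the
points of $Z$ of the intersection multiplicities of two general elements
of the local ideal. Two such elements generate a subideal, so
$M_2(Z)\ge\deg Z$. For an integer $N\ge3$ and a real number $a\ge3N/2$ we
have
\begin{equation}\label{e6}
\left\lfloor\sqrt{4N+1}\right\rfloor\le\sqrt{\frac{25N}6}
\le\sqrt a+\frac N{\sqrt a}\ .
\end{equation}
Indeed, $4N+1\le25N/6$ for $N\ge6$, and for $N=3,4,5$ the left-hand side
is $3,4,4$. The second inequality is an equality at $a=3N/2$, and its
right-hand side increases for $a\ge N$.

Take $N=\deg Z$ and $a=\frac32M_2(Z)$, and write $\Phi(Z)$ for the
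right-hand side of (\ref{e6}). The statements of \cite{Sh} are recovered
as follows.
\begin{itemize}
\item Proposition \ref{p5} gives $\ord_1^{an}(Z)\le\Phi(Z)-2$ whenever
$\deg Z\ge3$. This contains the inequality of \cite[Proposition 10]{Sh}.
\item The hypothesis of \cite[Theorem 1]{Sh} is
$\lfloor\Phi(Z)\rfloor\le d+1$, where $Z$ is the union of the schemes $Z^s$
or of the schemes $Z^a$. It implies (\ref{e4}), so Theorem \ref{t1} applies
with $k_1=k_2=0$. (For $d<3$ the hypothesis allows only a conic with one
node. That case has to be excluded in \cite{Sh} too, as the conic is
reducible.)
\item Theorem \ref{t2}(3) gives $e^s\le\Phi(Z^s)-1$ and
$e^a\le\Phi(Z^a)-1$, which is \cite[Theorem 2]{Sh}.
\item The conditions of \cite[Theorem 3(1),(2)]{Sh} have the right-hand
side $d^2-2d+3\le d^2-d+2$ and the same weights $6$ and $10$ for nodes and
cusps. In place of our $24$, $8$, $12\delta$ and $8\mu$ they have
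$$\frac{169}6,\qquad\frac{25}3,\qquad\frac{27}2\,\delta,\qquad
\frac{(5\mu+3\delta/2)^2}{3\mu+3\delta/2}\ge\frac{25}3\,\mu\ ,$$
the last inequality being (\ref{e6}) with $N=2\mu$ and
$a=3\mu+3\delta/2$. So they imply our conditions. The same comparison
shows that Theorem \ref{t2}(3) implies the bounds for non-simple germs in
\cite[Theorem 3(3)]{Sh}.
\end{itemize}

\begin{remark}
We do not reprove the special bounds for simple germs listed in
\cite[Theorems 3(3) and 5]{Sh}, which are taken there from \cite{Lo} and
from classical examples. Nor do we treat the formula for curvilinear
schemes that starts Shustin's induction, or his application of the bounds
on $e^s$ and $e^a$ to other surfaces. Remark 5 of \cite{Sh} prints
$3\sqrt\mu-2$ for the bound that is stated in the introduction, and proved
in Theorem 3(3), as $3\sqrt\mu-1$. Our Theorem \ref{t2}(3) gives the latter
always, and the former for $\mu\ge36$.
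\end{remark}

\section{Analytic order of a critical point}\label{s4}

\begin{theorem}\label{t3}
A germ $f:(\C^2,0)\to(\C,0)$ with a critical point of Milnor number $\mu$
satisfies $d(f)\le\sqrt{12\mu+1}-1$.
\end{theorem}

\begin{proof}
Let $J$ be the Jacobian ideal of $f$, and let $Z$ be defined at the origin
by $J^2$. By Lemma \ref{l3}, $\deg Z\le3\mu$. Take $\varphi$ and $e$ from
Proposition \ref{p5}, so that $e\le\sqrt{12\mu+1}-2$. Translations preserve
$\ord_1$, so we may assume that $\varphi(0)=0$. Replacing $f$ by
$f\circ\varphi^{-1}$, we get $\ord_1(Z)=e$.

Now $P_e$ maps onto $\ko/J^2$, and $I_Z\cap P_{e+1}$ maps onto
$J^2/\mm J^2$ by Lemma \ref{l7}. So there is $p\in P_{e+1}$ with
$p-f\in\mm J^2$. By Lemma \ref{l3}, $p$ is right equivalent to $f$, and
$d(f)\le e+1$.
\end{proof}

In particular, $d(f)<4\sqrt\mu-1$. For non-simple germs of multiplicity
$m$, \cite[Theorem 5]{Sh} states that
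$d(f)<\frac4{\sqrt3}\sqrt{3\mu-2m+2}-1$, and this follows too. Such germs
have $\mu\ge9$ and $\mu\ge(m-1)^2$, so $m-1\le\mu/3$ and
$$\frac{16}3\,(3\mu-2m+2)\ge\frac{112}9\,\mu>12\mu+1\ .$$

\section{Higher-dimensional case}\label{s5}

\begin{theorem}\label{t4}
A germ $f:(\C^n,0)\to(\C,0)$ with a critical point of Milnor number $\mu$
is right equivalent to a polynomial of degree at most
$$\bigl(2^{n-1}(n+1)!\,\mu\bigr)^{1/n}\ .$$
\end{theorem}

\begin{proof}
Let $Z$ again be defined by $J^2$, and take $\varphi$ and $e$ from Lemma
\ref{l6}. Lemmas \ref{l3} and \ref{l7} hold in $n$ variables, so the
previous proof gives $d(f)\le e+1$. The map
$$(a_1,a_2,\dots,a_n)\mapsto
(a_1,\lfloor a_2/2\rfloor,\dots,\lfloor a_n/2\rfloor)$$
sends the exponents of the monomials of degree at most $e$ into the set
counted in Lemma \ref{l6}. Its fibres have at most $2^{n-1}$ elements.
Hence
\[
\frac{(e+1)^n}{n!}\le\binom{e+n}n\le2^{n-1}\deg Z\le2^{n-1}(n+1)\mu\ .
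\qedhere
\]
\end{proof}

\end{document}
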